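\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\sh}{\mathsf{s}}
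\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\col}{\operatorname{col}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Center at the critical level]{Center at the critical level for quantum affine superalgebra $\U_q(\wh\gl_{M|N})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): Primary: 17B37; Secondary: 81R50.}

\begin{abstract}
We determine the center of the completed quantum affine superalgebra $\U_q(\wh\gl_{M|N})$ at the critical level, for $M\ne N$ and generic $q$. A Harish-Chandra isomorphism identifies it with the algebra of functions of two $q$-difference operators that satisfy an affine version of the cancellation property of supersymmetric polynomials. The quantum Berezinians, the quantum Sugawara operators and their duals generate only one of two direct summands of the center. The other summand is generated by new central elements, obtained by continuing Hankel determinants of Sugawara operators to half-integer indices.
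\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra. By a theorem of Feigin and Frenkel \cite{FF}, the center of the completed enveloping algebra of $\wh{\mathfrak g}$ at the critical level is the algebra of functions on a space of differential operators. For the Lie superalgebra $\gl_{M|N}$, Molev and Ragoucy \cite{MR} obtained central elements from a noncommutative Berezinian. These were shown to generate the center of the vacuum module for $\gl_{1|1}$ \cite{MM}, for $\gl_{2|1}$ \cite{AN} and, recently, for $\gl_{M|1}$ \cite{AFN}.

For quantum affine algebras, Reshetikhin and Semenov-Tian-Shansky \cite{RS} attached central elements at the critical level to every finite-dimensional module. Ding and Etingof \cite{DE} proved that they produce all singular vectors in generic Verma modules, and Frenkel and Reshetikhin \cite{FR} conjectured that the center is the $q$-deformed classical $W$-algebra; see also \cite{FJMR}. In the super case, Jing, Li and Zhang \cite{JLZ} introduced the quantum Berezinians $\Ber^\pm(z)$, whose coefficients are central at every level. Jing, Liu and Zhang \cite{JLiuZ} then constructed Sugawara operators at the critical level for all polynomial modules and computed their Harish-Chandra images. These constructions leave open whether there are other central elements.

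In this paper we describe the whole center $Z$ at the critical level. We assume that $M,N\ge1$ and $M\ne N$, and put $n=M+N$. The ground field $\kk$ is algebraically closed of characteristic zero, and $q\in\kk$ is transcendental over $\mathbb Q$.

Take variables $\xi_{i,r}$ of degree $r$, where $1\le i\le n$ and $r\in\ZZ\setminus\{0\}$. Let $\Oc$ be the graded algebra whose elements of degree $m$ are the possibly infinite sums of monomials of degree $m$, with coefficients in $\kk[x_1^{\pm1/2},\dots,x_n^{\pm1/2}]$. The \emph{order} of a monomial is the sum of $|r|$ over its factors of degree $r<0$. The sums of monomials of order greater than $p$ form an ideal $I_p$, and these ideals define a topology in each degree. Set
\[
\la_i(z)=x_i\exp\sum_{r\ne0}\xi_{i,r}z^r,\qquad \bx=x_1\cdots x_M,\qquad \by=x_{M+1}\cdots x_n .
\]
Let $\tau$ be the shift $z\mapsto zq^2$, and consider the difference operators
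\begin{equation}\label{PQ}
P=(1-\la_1\tau)\cdots(1-\la_M\tau),\quad Q=(1-\la_n\tau)\cdots(1-\la_{M+1}\tau),\quad \Dc=PQ^{-1}.
\end{equation}
We write $\Dc_0$ and $\Dc_\infty$ for the expansions of $\Dc$ in $\tau$ and in $\tau^{-1}$. Let $\Oc^{\ev}$ be the closed subalgebra generated by $\bx^{\pm1/2}$, $\by^{\pm1/2}$ and the coefficients of $P$ and $Q$.

For homogeneous $F\in\Oc$, let $F^\pm(w)$ be the result of multiplying both $\la_M(z)$ and $\la_{M+1}(z)$ by $(q^{-1}w-qz)/(w-z)$, expanded in powers of $(w/z)^{\pm1}$. We say that $F$ has the \emph{cancellation property} if
\begin{equation}\label{cancel}
F^+(w)-F^-(w)=\big(\la_M(w)-\la_{M+1}(w)\big)\sum_{r\in\ZZ}G_rw^r
\end{equation}
for some $G_r\in\Oc$ of degree $\deg F+r$. Finally, let $\ell_k(z)$ and $\ell_k^*(z)$ be the Sugawara operators of the $k$-th exterior power of the vector representation and of its dual (Section~\ref{sec:hc}). Our first result is a Harish-Chandra isomorphism.

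\begin{thm}\label{thm:HC}
There is an injective homomorphism of graded algebras $\chi:Z\to\Oc$, which is a homeomorphism onto its image, such that
\[
\sum_{k\ge0}(-1)^k\chi(\ell_k(z))\,\tau^k=\Dc_0 .
\]
A homogeneous element lies in $\chi(Z)$ if and only if it belongs to $\Oc^{\ev}$ and has the cancellation property.
\end{thm}

To describe generators, suppose that $M>N$ and write $\Dc_0-\Dc_\infty=\sum_{k\in\ZZ}T_k(z)\tau^k$. For $\bk,\bl\in\ZZ^N$ and $c\in\ZZ$ consider the Hankel determinant
\begin{equation}\label{hankel}
H^{(c)}_{\bk,\bl}(z)=\det\big[T_{k_i+l_j+c}(zq^{-2k_i})\big]_{i,j=1}^N .
\end{equation}
We will see that, modulo any $I_p$, each of its coefficients is $\by^c$ times a Laurent polynomial in $q^{2c}$. Hence it makes sense for $c=1/2$. If $M<N$, one uses instead the $M\times M$ determinants built from $\Dc^{-1}$.

\begin{thm}\label{thm:gen}
Let $Z^0$ be the closed subalgebra of $Z$ generated by the coefficients of $\Ber^\pm(z)$, $\ell_k(z)$ and $\ell^*_k(z)$, $k\ge1$. The coefficients of the series $H^{(1/2)}_{\bk,\bl}(z)$ are the images under $\chi$ of central elements. If $Z^1$ is the closed $Z^0$-module generated by these elements, then
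\[
Z=Z^0\oplus Z^1,\qquad Z^1\ne0 .
\]
\end{thm}

The proof has three steps. In Section~\ref{sec:tr} we identify $Z$ with a space of supertraces on the quantum loop superalgebra. This is an affine form of Drinfeld's correspondence \cite{Dr, RS}; for quantum superalgebras of finite type see \cite{LWY}. In Section~\ref{sec:hc} we restrict supertraces to the Cartan currents, as for $q$-characters \cite{FR2}, and derive the two conditions of Theorem~\ref{thm:HC}. The treatment of the even roots adapts the use of Garland's identity in \cite{CP}. In Section~\ref{sec:inv} we show that an element satisfying both conditions is a function of $\Dc$. For this we write $\Dc$ as the transfer function of a linear system, in the sense of control theory, and apply Huang's theorem on Kalman varieties \cite{H}. The argument is completed in Section~\ref{sec:end}.

We remark that operators of the form \eqref{PQ} are familiar from the Bethe ansatz \cite{HLM}, and that Theorem~\ref{thm:inv} is an affine counterpart of Stembridge's characterization of supersymmetric polynomials \cite{St}.

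\section{Quantum affine superalgebra $\U_q(\wh\gl_{M|N})$}

In this section we recall the RLL realization, in the conventions of \cite{JLiuZ}, and present it as a double. Tensor products, pairings and Sweedler's notation are taken in the category of superspaces, and Koszul signs are not displayed. We fix a root $q^{1/4}$.

Let $\bar i=0$ for $i\le M$ and $\bar i=1$ for $i>M$. Put $q_i=q^{1-2\bar i}$ and $\hbar=q-q^{-1}$. Let $V=\kk^{M|N}$ have basis $v_1,\dots,v_n$, and let $\mathsf P$ be the graded flip of $V\ot V$. Set
\begin{gather*}
R=\sum_iq_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ii}\ot E_{jj}+\sum_{i<j}(q_j-q_j^{-1})E_{ij}\ot E_{ji},\\
\wh R(x)=R+\frac{\hbar\,\mathsf P}{x-1},\qquad g_t(x)=\frac{tx-t^{-1}}{x-1},\qquad R(x)=\frac{f(x)}{g_q(x)}\,\wh R(x),
\end{gather*}
where $f\in1+x\kk[[x]]$ solves
\begin{equation}\label{f}
f(xq^{2N-2M})=f(x)\,\frac{(1-xq^{-2})(1-xq^{2N-2M+2})}{(1-x)(1-xq^{2N-2M})}.
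\end{equation}

\begin{defin}
The superalgebra $\U_q(\wh\gl_{M|N})$ at level $c$ is generated by the coefficients of the matrices $L^\pm(z)=\sum l^\pm_{ij}(z)\ot E_{ij}$, which are power series in $z^{\pm1}$. The constant term of $L^-$ is upper triangular with diagonal entries $K_i$, and that of $L^+$ is lower triangular with diagonal entries $K_i'$. The relations are $K_iK_i'=K_i'K_i=1$ and
\begin{align}
R(z/w)L_1^\pm(z)L_2^\pm(w)&=L_2^\pm(w)L_1^\pm(z)R(z/w),\label{RLL}\\
R(zq^c/w)L_1^+(z)L_2^-(w)&=L_2^-(w)L_1^+(z)R(zq^{-c}/w).\label{cross}
\end{align}
\end{defin}

The coefficient of $z^r$ in $l_{ij}^\pm(z)$ has \emph{degree} $r$ and \emph{weight} $\ve_j-\ve_i$. We put $(\ve_i,\ve_j)=(-1)^{\bar i}\delta_{ij}$ and $K^\nu=\prod K_i^{\nu_i}$, and we order weights using the simple roots $\alpha_i=\ve_i-\ve_{i+1}$.

Let $\U$ be the algebra at the critical level $c=N-M$, and put $\gamma=q^{M-N}$. Let $I_p\subset\U$ be the left ideal generated by all elements of degree less than $-p$. Completing each graded component with respect to these ideals gives an algebra $\wt\U$, and $Z$ denotes its center. The center of the ungraded completion is the closure of $Z$. Note that $I_p$ is larger than the left ideal generated by the high coefficients of $L^-(z)$ alone, which is used in \cite{JLiuZ}. With our choice the coefficients of $L^-(z)^{-1}$ tend to zero, as is needed for the Sugawara operators to converge.

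Let $\Y^\pm$ be the superalgebra generated by the coefficients of $L^\pm(z)$ subject to \eqref{RLL}, with all half-integer powers of the diagonal constant terms adjoined. It is a Hopf superalgebra with the matrix coproduct and $S(L^\pm)=(L^\pm)^{-1}$. It carries a further grading by the \emph{column weight} $\col l^\pm_{ij}=\ve_j$.

Let $k_i^\pm(z)$ be the $(i,i)$ quasideterminant of the upper left $i\times i$ block of $L^\pm(z)$. A direct calculation shows that the corresponding quasideterminants of $\wh R(x)$ act on $V$ by
\begin{equation}\label{table}
k_jv_i=v_i\ \ (j<i),\qquad k_iv_i=g_{q_i}(x)v_i,\qquad k_jv_i=g_q(x)g_{q^{-1}}(x)v_i\ \ (j>i).
\end{equation}

We use the following results of \cite[Sections 3 and 4]{JLZ}. The series
\[
\Ber^\pm(z)=k_1^\pm(z)\cdots k_M^\pm(zq^{2M-2})\,k^\pm_{M+1}(zq^{2M-2})^{-1}\cdots k_n^\pm(zq^{2M-2N})^{-1}
\]
is central and group-like. Moreover, by crossing symmetry and the Liouville formula,
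\begin{equation}\label{S2}
S^2(L^\pm(z))=\mathfrak z^\pm(z)^{-1}\,DL^\pm(z\gamma^{-2})D^{-1},
\end{equation}
where $\mathfrak z^\pm(z)$ is a ratio of two shifts of $\Ber^\pm(z)$ and $D$ is diagonal. The constant terms of \eqref{S2} force $D_{ii}/D_{i+1,i+1}=q_iq_{i+1}$. So we take
\[
D=\diag[q^{-2},\dots,q^{-2M},q^{-2M},\dots,q^{2N-2M-2}],
\]
which is the inverse of the matrix displayed in \cite{JLZ}.

Since $M\ne N$, there is a unique central series $d^\pm(z)$ with constant term $1$ such that $L^\pm(z)/d^\pm(z)$ has constant Berezinian. The coefficients of $\log d^\pm(z)$ are nonzero multiples of the nonconstant coefficients of $\log\Ber^\pm(z)$, so $d^\pm(z)$ is group-like. Let $\ol\Y^\pm$ be the Hopf subalgebra obtained by replacing $L^\pm$ with $L^\pm/d^\pm$. Define Hopf automorphisms by
\[
\sh L^\pm(z)=L^\pm(\gamma z),\qquad \Ad L^\pm(z)=DL^\pm(z)D^{-1},\qquad \vartheta=\Ad\circ\,\sh^{-1}.
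\]
Then \eqref{S2} gives
\begin{equation}\label{theta}
\sh S^2=\vartheta\quad\text{on }\ol\Y^\pm .
\end{equation}

By the Yang--Baxter equation there is a skew pairing $\si:\Y^-\ot\Y^+\to\kk$ such that $\si(L_1^-(z),L_2^+(w))=\wh R(z/w)$; cf. \cite{Z1}. It satisfies
\begin{gather}
\si(aa',b)=\si(a,b_1)\si(a',b_2),\quad \si(a,bb')=\si(a_1,b')\si(a_2,b),\quad \si(Sa,Sb)=\si(a,b),\notag\\
\si(aK^\nu,b)=q^{(\nu,\col b)}\si(a,b),\qquad \si(a,K'^{\,\nu}b)=q^{(\nu,\col a)}\si(a,b),\label{col}
\end{gather}
and it is invariant under $\sh$ and $\Ad$.

\begin{lem}\label{lem:pair}
The components of $\Y^\pm$ of fixed degree, weight and column weight are finite-dimensional. A component of $\Y^-$ and a component of $\Y^+$ with opposite degrees and weights are perfectly paired by $\si$. In particular, $\si$ is nondegenerate.
\end{lem}

\begin{proof}
Call the generators other than $K_i,K_i'$ root generators. Written with $\wh R$, relation \eqref{RLL} has no pole at $z=w$. Its coefficients are quadratic relations over $\mathbb Q[q^{\pm1}]$, and at $q=1$ they say that the generators supercommute. There are finitely many words of a given length and degree. By Nakayama's lemma, each component is spanned by finitely many ordered monomials in the root generators, without repeated odd factors, each multiplied by a suitable $K^\nu$ or $K'^{\,\nu}$.

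Let $a$ and $b$ be such monomials, with $m$ and $m'$ root generators. Then $\si(a,b)$ is a coefficient of a product of matrices $\wh R$. Now $\wh R$ is a constant diagonal matrix, equal to $1$ at $q=1$, plus $\hbar$ times a tensor which matches the root generators of $\Y^-$ bijectively, up to sign, with those of $\Y^+$. Each root generator must meet a term of the second kind. Hence $\hbar^{\max(m,m')}$ divides $\si(a,b)$. If $m=m'$, then $\hbar^{-m}\si(a,b)$ is nonzero at $q=1$ exactly when $a$ and $b$ match. So the matrix $\hbar^{-m}\si(a,b)$ is block triangular and invertible at $q=1$. The last assertion follows from \eqref{col}.
\end{proof}

Central elements act on $V$ by scalars, so $\si(d^-(z),L^+(w))$ and $\si(L^-(z),d^+(w))$ are scalar matrices. By the definition of $d^\pm$, both equal $\omega(z/w)=\si(d^-(z),d^+(w))$. Let $\ol\si$ be the skew pairing defined by $\wh R/\omega$. It is trivial on $d^\pm$, and it agrees with $\si$ whenever one argument lies in $\ol\Y^\pm$. The matrix $\wh R(x)/\omega(x)$ has constant Berezinian. By \eqref{f} and \eqref{table}, so does $R_{21}(x^{-1})^{-1}$, which is also a multiple of $\wh R(x)$. The two therefore differ by a constant factor, and \eqref{cross} at the critical level becomes
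\begin{equation}\label{double}
ab=\ol\si(\sh Sa_1,b_1)\;b_2a_2\;\ol\si(\sh^{-1}a_3,b_3),\qquad a\in\Y^-,\ b\in\Y^+ .
\end{equation}

Formula \eqref{double} defines an associative product on $\mathbb D=\Y^+\ot\Y^-$, namely the twist of the tensor product on the two sides by the $2$-cocycles of two skew pairings; cf. \cite{RS}. The elements $(K_jK_j')^{1/2}$ and the coefficients of $d^\pm$ are central in $\mathbb D$. The map $l^\pm_{ij}\mapsto l^\pm_{ij}(K_jK_j')^{-1/2}$ identifies $\U$ with the part of $\mathbb D$ of column weight zero; its inverse sends $(K_jK_j')^{1/2}$ to $1$.

Let $\mathbb D_0$ be the double of level zero. It is given by \eqref{double} without $\sh$, and there one may use $\si$ in place of $\ol\si$. Its quotient $\Uc$ by the relations $(K_jK_j')^{1/2}=1$ is the \emph{quantum loop superalgebra}. It is a Hopf superalgebra.

\section{Central elements and supertraces}\label{sec:tr}

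In this section we identify $Z$ with a space of functionals on $\Uc$. Let $\Uc_{\le p}$ be the span of the products $b'a'$ with $b'\in\Y^+$, $a'\in\Y^-$ and $\deg b'\le p$. By \eqref{double} this is an algebra filtration.

\begin{defin}
A \emph{trace} is a homogeneous linear functional $t$ on $\Uc$ which vanishes on supercommutators, and whose restriction to each $\Uc_{\le p}$ is a finite sum $\sum t_\mu$ over $\mu\in\frac12\ZZ^n$ with $t_\mu(K^\nu u)=q^{(\mu,\nu)}t_\mu(u)$. The set of $\mu$ with $t_\mu\ne0$ is the \emph{support} of $t$ on $\Uc_{\le p}$. A \emph{truncated trace} is a functional of this form on one space $\Uc_{\le p}$ which vanishes on all $[\Uc_{\le p'},\Uc_{\le p-p'}]$.
\end{defin}

A trace vanishes on elements of nonzero weight, and
\begin{equation}\label{cyc}
t_\mu(uv)=\pm\,t_{\mu+\nu}(vu)\qquad\text{if $v$ has weight $\nu$}.
\end{equation}
For $ba\in\mathbb D$ define a functional on $\mathbb D_0$ by
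\[
\Theta(ba)(b'a')=\si(a',b)\,\si(\vartheta a,b').
\]
Suppose that $\col b=-\col a=\mu$. By \eqref{col}, this functional factors through $\Uc$, and its value on $K^\nu u$ is $q^{(\mu,\nu)}$ times its value on $u$. Thus $\Theta$ sends $\wt\U$ to functionals on $\Uc$. Let $G$ be the element $K^\nu$ that acts on $V$ as $D$, so that $\Ad v=G^{-1}vG$. Put $t_X(u)=\Theta(X)(G^{-1}u)$.

\begin{prop}\label{prop:trace}
The map $X\mapsto t_X$ is a bijection from the homogeneous elements of $Z$ to the traces. It takes products to convolutions, and $X$ vanishes modulo $I_p$ if and only if $t_X$ vanishes on $\Uc_{\le p}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pair}, $\Theta$ identifies the homogeneous elements of $\wt\U$ with the homogeneous functionals which, on each $\Uc_{\le p}$, involve finitely many $\mu$ and finitely many weights of $a'$. The same lemma gives the assertion about $I_p$. Every trace is such a functional: by \eqref{cyc}, if $t_\mu(b'a')\ne0$ then the weight of $a'$ is a difference of two elements of the support.

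We claim that $X=\sum ba$ is central if and only if
\begin{equation}\label{twist}
\Theta(X)(uv)=\Theta(X)(\Ad(v)\,u)\qquad\text{for all }u,v.
\end{equation}
This says exactly that $t_X$ vanishes on supercommutators. Since $d^\pm$ is central in both doubles, it suffices to test both conditions on $\ol\Y^-$ and $\ol\Y^+$. Put
\[
\hat X(a')=\sum\si(a',b)\,a,\qquad \check X(b')=\sum\si(\vartheta a,b')\,b .
\]
These sums are finite, and $\Theta(X)(b'a')=\si(\vartheta\hat X(a'),b')=\si(a',\check X(b'))$.

By \eqref{double}, $X$ commutes with all $x\in\ol\Y^-$ if and only if $x_2\hat X(\sh S(x_1)\,a'\,\sh^{-1}x_3)=\hat X(a')x$ for all $x$ and $a'$. By \eqref{theta} and the antipode axioms this is equivalent to
\[
\hat X(a'\,\sh^{-1}x)=S(x_1)\,\hat X(\vartheta(x_2)a')\,x_3 .
\]
Apply $\si(\vartheta(\cdot),b')$. By the commutation rule of $\mathbb D_0$, the two sides become $\Theta(X)(b'a'\,\sh^{-1}x)$ and $\Theta(X)(\vartheta(x)b'a')$. This is \eqref{twist} for $v=\sh^{-1}x$.

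For $y\in\ol\Y^+$, relation \eqref{theta} gives $\si(\sh Sa,y)=\si(\vartheta a,Sy)$, and we also have $\si(\sh^{-1}a,y)=\si(\vartheta a,\Ad y)$. Hence $X$ commutes with all such $y$ if and only if $\check X(\Ad(y_3)b'S(y_1))y_2=y\check X(b')$, or equivalently
\[
\check X(\Ad(y)b')=y_3\,\check X(b'y_2)\,S^{-1}(y_1).
\]
Applying $\si(a',\cdot)$ gives \eqref{twist} for $v=y$. This proves the claim.

Finally, let $X=\sum ba$ be central and let $X'=\sum\tilde b\tilde a$. Then $XX'=\sum\tilde b\,b\,a\,\tilde a$, and the product rules for $\si$ show that $\Theta(XX')$ is the convolution of $\Theta(X)$ and $\Theta(X')$. The same holds for the traces because $G$ is group-like.
\end{proof}

\section{The Harish-Chandra homomorphism}\label{sec:hc}

Let $V(z)$ be the $\Uc$-module $V$ on which $a\in\Y^-$ acts by $\si(a,L^+(z))$ and $b\in\Y^+$ acts by $\si(L^-(z)^{-1},b)$. Thus $L^-(w)$ acts by $\wh R(w/z)$, and $L^+(w)$ acts by the same matrix divided by $g_q(w/z)g_{q^{-1}}(w/z)$. In both cases \eqref{table} is triangular. So the nonconstant coefficients of the series $\log k_j^\pm(w)$ span a space with a basis $h_{i,r}$, $r\ne0$, such that $h_{i,r}$ acts on $V(z)$ by $z^rE_{ii}$.

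Put $\vp_i^\pm(w)=k_{i+1}^\pm(w)k_i^\pm(w)^{-1}=\sum_r\vp^\pm_{i,r}w^{-r}$. On $V(z)$ we have
\begin{equation}\label{phi}
\vp_i^\pm(w)v_i=g_{q_i^{-1}}(w/z)v_i,\qquad \vp_i^\pm(w)v_{i+1}=g_{q_{i+1}}(w/z)v_{i+1},
\end{equation}
and the other $v_j$ are fixed.

By the Ding--Frenkel theorem \cite[Section 3.1]{Z1}, the $k_i^\pm(w)$ commute with each other. Moreover, the off-diagonal Gauss components of $L^\pm$ give elements $e_{i,r},f_{i,r}$ of weights $\pm\alpha_i$ and degree $-r$ such that
\begin{equation}\label{drinfeld}
\begin{gathered}
[h_{j,r},e_{i,s}]=(\delta_{ji}-\delta_{j,i+1})e_{i,r+s},\qquad [h_{j,r},f_{i,s}]=-(\delta_{ji}-\delta_{j,i+1})f_{i,r+s},\\
[e_{i,r},f_{j,s}]=\delta_{ij}\,\frac{\vp^+_{i,r+s}-\vp^-_{i,r+s}}{q_i-q_i^{-1}} .
\end{gathered}
\end{equation}
Give $e_{i,r}$, $f_{i,r}$ and $h_{i,r}$ the order $\max(-r,0)$, and give $K^\nu$ the order $0$. Then $\Uc_{\le p}$ is spanned by the words in these elements of total order at most $p$. Indeed, such words lie in $\Uc_{\le p}$. Conversely, the constant terms of the RLL relations produce every $l^\pm_{ij}(w)$ from $l_{11}^\pm(w)=k_1^\pm(w)$ by repeated $q$-commutators with the $e_{i,0}$ and $f_{i,0}$.

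Expanding the $(i,i)$ entry of the inverse of the upper left $i\times i$ block of $\Delta(L^\pm)$, one also finds
\begin{equation}\label{copr}
\Delta k_i^\pm(w)=k_i^\pm(w)\ot k_i^\pm(w)+(\text{terms whose first factor has negative weight}).
\end{equation}

For a trace $t$ and for $X\in Z$ define
\[
\chi(t)=\sum_\mu x^\mu\,t_\mu\Big(\exp\sum_{i,r}\xi_{i,r}h_{i,r}\Big)\in\Oc,\qquad \chi(X)=\chi(t_X).
\]
For a truncated trace on $\Uc_{\le p}$ this is defined modulo $I_p$. By \eqref{copr} and Proposition~\ref{prop:trace}, $\chi:Z\to\Oc$ is a homomorphism of graded algebras.

\begin{lem}\label{lem:extreme}
Let $t$ be a truncated trace on $\Uc_{\le p}$, and let $\mu$ be a maximal or a minimal element of its support. Then $x^\mu$ occurs in $\chi(t)$ modulo $I_p$. Consequently $\chi:Z\to\Oc$ is injective, its image is closed, and it is a homeomorphism onto its image.
\end{lem}

\begin{proof}
If $\mu$ is maximal, then by \eqref{cyc} $t_\mu$ vanishes on words that end in some $e_{i,r}$. Relations \eqref{drinfeld} move all $e_{i,r}$ to the right without raising the order. A word of weight zero with no $e_{i,r}$ contains no $f_{i,r}$. Hence $t_\mu$ is determined by its values on monomials in the $h_{i,r}$. The minimal case is symmetric. It follows that $\chi(X)\in I_p$ if and only if $X$ vanishes modulo $I_p$.
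\end{proof}

The image $\Lambda^k(z)$ of the $q$-antisymmetrizer is a submodule of $V(z)\ot V(zq^2)\ot\dots\ot V(zq^{2k-2})$, and it is a quotient of the same product in reverse order. The coefficients of its supercharacter, as a series in $z$, are traces. Let $\ell_k(z)$ be the corresponding series in $Z$, and define $\ell_k^*(z)$ in the same way from the dual module $\Lambda^k(z)^*$. The definition of $\Theta$ gives
\[
\ell_k(z)=\str_{\Lambda^k}\,D_1\cdots D_k\,L_k^+(zq^{2k-2})\cdots L_1^+(z)\,L_1^-(\gamma z)^{-1}\cdots L_k^-(\gamma zq^{2k-2})^{-1}.
\]
Up to conventions, these are the Sugawara operators of \cite{JLiuZ} for one-column diagrams. Put
\[
\beta(z)=\la_1(z)\cdots\la_M(zq^{2M-2})\,\la_{M+1}(zq^{2M-2})^{-1}\cdots\la_n(zq^{2M-2N})^{-1}.
\]
The two formulas below are known tableau formulas for $q$-characters \cite{Z2}. We derive them in our conventions.

\begin{prop}\label{prop:images}
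We have $\Dc_0=\sum_{k\ge0}(-1)^k\chi(\ell_k(z))\tau^k$ and
\[
\Dc_\infty=(-1)^n\Big(\sum_{k\ge0}(-1)^k\chi\big(\ell_k^*(zq^{-2k})\big)\tau^{-k}\Big)\beta(z)\tau^{M-N}.
\]
The coefficients of $\chi(\Ber^\pm(z))$ generate the same algebra as $(\bx/\by)^{\pm1/2}$ and the nonconstant coefficients of $\log\beta(z)$.
\end{prop}

\begin{proof}
The image of a supercharacter under $\chi$ is a signed sum over the joint eigenvalues of the $K^\nu$ and $h_{i,r}$, and $v_i\in V(z)$ contributes $(-1)^{\bar i}\la_i(z)$. By \eqref{copr}, these operators are triangular on the basis $v_{i_1}\ot\dots\ot v_{i_k}$, and their off-diagonal terms increase $(i_1,\dots,i_k)$ lexicographically. Each weight space of $\Lambda^k(z)$ is spanned by one vector, which involves all rearrangements of its indices. So it contributes $\pm\la_{i_1}(z)\cdots\la_{i_k}(zq^{2k-2})$, where $i_1\le\dots\le i_k$ and no even index is repeated. This proves the first formula.

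Let $s_i=1-2\bar i$ and $G_i=(\la_1\tau)^{s_1}\cdots(\la_i\tau)^{s_i}$, so that $G_n=\beta\tau^{M-N}$. Define $\la_i^*$ by $\la_i^*\tau^{-1}=G_{i-1}(\la_i\tau)^{-1}G_{i-1}^{-1}$. Then
\[
\Dc=(-1)^n(1-\la_1^*\tau^{-1})^{s_1}\cdots(1-\la_n^*\tau^{-1})^{s_n}G_n .
\]
With $z_i=zq^{2(s_1+\dots+s_i)-2}$ we have $\la_1^*(z)=\la_1(z_0)^{-1}$ and $\la^*_{i+1}(z)=\la_i^*(z)\la_i(z_i)/\la_{i+1}(z_i)$.

These are the eigenvalues on the basis $v_i^*$ of $V(z_0)^*$. For $i=1$, apply the triangularity to the invariant vector of $V(z_0)\ot V(z_0)^*$. Next, by \eqref{drinfeld}, the eigenvalues on $v_{i+1}^*$ and $v_i^*$ differ by the factor $\la_i(\zeta)/\la_{i+1}(\zeta)$, where $\zeta$ is the pole of $\vp_i^\pm(w)$ on $v_i^*$. By induction and \eqref{phi}, $\zeta=z_{i-1}q_i^2=z_i$. Since $\Lambda^k(zq^{-2k})^*$ is a submodule of $V(zq^{-2k})^*\ot\dots\ot V(zq^{-2})^*$, the second formula now follows like the first.

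The functionals attached to $d^\pm(z)$ are characters of $\Uc$ which send every $\vp_i^\pm$ to $1$. By \eqref{phi}, the eigenvalue $\beta(z)$ does the same. In each degree $r\ne0$ this condition determines a linear form in the $\xi_{i,r}$ up to a scalar. So the nonconstant coefficients of $\chi(\log d^\pm(z))$ and of $\log\beta(z)$ are proportional, and the former are nonzero because $\chi$ is injective. Finally, $\chi$ sends the constant terms of $\Ber^\pm(z)$ to nonzero multiples of $(\bx/\by)^{\pm1/2}$.
\end{proof}

Write $P=\sum P_k(z)\tau^k$ and $Q=\sum Q_k(z)\tau^k$. A \emph{standard monomial} is a product of coefficients of $P_1,\dots,P_{M-1},Q_1,\dots,Q_{N-1}$, of nonconstant coefficients of $\log P_M$ and $\log Q_N$, and of half-integer powers of $\bx$ and $\by$. Its order is the sum of $|r|$ over its factors of degree $r<0$. It has a highest exponent $x^\mu$, and for $i\ne M$ the number of its factors taken from $P_i$, or from $Q_{i-M}$, is $\mu_i-\mu_{i+1}$.

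In the coefficient of $x^\mu$, the term with the fewest variables is a product of linear forms in the $\xi_{i,r}$, one for each factor of nonzero degree. For each $r$, the $n$ linear forms that can occur are independent. Hence the standard monomials of order at most $p$ are linearly independent modulo $I_p$, while the others lie in $I_p$. So every element of $\Oc^{\ev}$ is uniquely a convergent series of standard monomials.

\begin{prop}\label{prop:even}
We have $\chi(Z)\subset\Oc^{\ev}$.
\end{prop}

\begin{proof}
Let $\Lc$ be the tensor product of the quantum loop algebras of $\gl_{M|0}$ and $\gl_{0|N}$. The upper left $M\times M$ block of $L^\pm$ and its Schur complement define a filtered homomorphism $\Lc\to\Uc$, which preserves the $k_j^\pm$ and the $e_{i,r},f_{i,r}$ with $i\ne M$ \cite{JLZ, L}. We show that $\chi(t)\in\Oc^{\ev}$ for every trace $t$ on $\Lc$.

Every standard monomial is the image of a trace on $\Lc$. Indeed, as in Proposition~\ref{prop:images}, $P_k$ comes from the part of $\Lambda^k$ with only even indices, and $Q_k$ comes from the part of the $k$-th $q$-symmetric power with only odd indices. The remaining factors come from the commutative quotient of $\Lc$ in which both generator matrices are scalar. Products come from convolution in $\Lc$. If the highest exponent is $x^\mu$, the support of this trace lies in the convex hull of the orbit of $\mu$ under $\mathfrak S=\mathfrak S_M\times\mathfrak S_N$.

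Fix $p$. Let $\mu$ be an element of the support of $t$ on $\Lc_{\le p}$ with maximal norm $\sum\mu_j^2$, and choose $u$ with $t_\mu(u)\ne0$. For $i\ne M$ put $m_i=\mu_i-\mu_{i+1}$. If $m_i>-1$, then $\mu+\alpha_i$ has larger norm. By \eqref{cyc} we then get
\[
t_{\mu-k\alpha_i}(f_{i,0}^k\,u\,e_{i,0}^k)=t_\mu(u\,e_{i,0}^kf_{i,0}^k)=[k]_q!\,[m_i]_q\cdots[m_i-k+1]_q\;t_\mu(u).
\]
The support is finite, so $m_i\in\ZZ_{\ge0}$, and $\mu-m_i\alpha_i$ lies in the support. If $m_i\le-1$, exchange $e$ and $f$. Thus the elements of maximal norm form an $\mathfrak S$-stable set, and we may assume that all $m_i\in\ZZ_{\ge0}$.

As in Lemma~\ref{lem:extreme}, $t_\mu$ vanishes on words ending in some $e_{i,r}$, and it is determined by its restriction to the polynomials in the $h_{j,r}$. Only a finite-dimensional space $E$ of such polynomials matters, namely those of order at most $p$ and of one fixed degree. For $i\ne M$ let $\bar h_{i,r}$ be the coefficient of $w^{-r}$ in $(\log\vp_i^+-\log\vp_i^-)/(q_i-q_i^{-1})$. We use the $\bar h_{i,r}$ with $r\neq0$, together with the nonconstant coefficients of $\log k_1^\pm$ and $\log k_{M+1}^\pm$, as polynomial generators.

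Put $m=m_i$. Since $\mu-(m+1)\alpha_i$ has larger norm than $\mu$, we have
\[
t_\mu\big(h\,e_{i,r_0}\cdots e_{i,r_m}f_{i,0}^{m+1}\big)=0
\]
for every monomial $h$ and all nonzero $r_0,\dots,r_m$, provided the total order is at most $p$. Move the $e_{i,r}$ to the right. This yields an element of $E$ killed by $t_\mu$. Its coefficients are regular at $q=1$, where \eqref{drinfeld} becomes the relations of the loop algebra of $\mathfrak{sl}_2$. There the element equals $(m+1)!\,h\,\bar h_{i,r_0}\cdots\bar h_{i,r_m}$ plus terms with fewer factors.

Hence, modulo these elements, $E$ is spanned by the monomials with at most $m_i$ factors $\bar h_{i,r}$ for each $i\neq M$. Such monomials are in bijection with the standard monomials of highest exponent $x^\mu$, order at most $p$ and degree $\deg\chi(t)$. The traces of these standard monomials give linearly independent functionals on $E$ that kill the same elements. So some linear combination $t'$ of them has $t'_\mu=t_\mu$.

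The support of $t-t'$ contains no point of $\mathfrak S\mu$, and all its new points have smaller norm. There are finitely many weights of bounded norm. So after finitely many steps we find that $\chi(t)$ is a combination of standard monomials modulo $I_p$.
\end{proof}

\begin{prop}\label{prop:odd}
For every trace $t$, the element $F=\chi(t)$ has the cancellation property.
\end{prop}

\begin{proof}
Put $\langle u\rangle=\sum_\mu x^\mu t_\mu\big(\exp(\sum\xi_{i,r}h_{i,r})\,u\big)$ and $e(w)=\sum_re_{M,r}w^{-r}$. By \eqref{phi} we have $\langle\vp^\pm_M(w)\rangle=F^\pm(w)$. By \eqref{cyc} and \eqref{drinfeld},
\[
\langle e(w)f_{M,0}\rangle=-\frac{\la_M(w)}{\la_{M+1}(w)}\,\langle f_{M,0}\,e(w)\rangle .
\]
The last relation in \eqref{drinfeld} now gives
\[
F^+(w)-F^-(w)=\hbar\Big(1-\frac{\la_M(w)}{\la_{M+1}(w)}\Big)\langle f_{M,0}\,e(w)\rangle.\qedhere
\]
\end{proof}

\section{Functions of a rational difference operator}\label{sec:inv}

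In this section we assume that $M>N$ and prove the following result.

\begin{thm}\label{thm:inv}
Let $F\in\Oc^{\ev}$ be homogeneous and have the cancellation property. Suppose that $\by^{-\vk}F$ involves only integer powers of the $x_i$, where $\vk\in\{0,\frac12\}$. Let $\mathcal A$ be the algebra generated by $\by/\bx$ and the coefficients of $\Dc_0$ and $\Dc_\infty$. If $\vk=0$, then $F$ lies in the closure of $\mathcal A$. If $\vk=\frac12$, then $F$ lies in the closure of the $\mathcal A$-module generated by the coefficients of the $H^{(1/2)}_{\bk,\bl}(z)$.
\end{thm}

We work in rings built like $\Oc$ from other sets of graded variables. A \emph{current} is a series $X(z)=\sum X_rz^r$ with $\deg X_r=r$. Its \emph{constant term} is obtained by setting all variables to zero. Currents can be multiplied, and a current with invertible constant term is invertible. An element of degree $-r$ has order at least $r$, so substitutions that preserve degrees also preserve the ideals $I_p$.

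Let $A$ be an invertible constant $N\times N$ matrix, $B$ a column of currents and $C$ a row of currents. For a polynomial $X=\sum X_k(z)\tau^k$ set
\[
B\star X=\sum_kA^{-k}(BX_k)(zq^{-2k}),\qquad X\star C=\sum_kX_k(z)C(zq^{2k})A^{-k}.
\]
These are the remainders of $BX$ and $XC$ on division by $1-A\tau$. In particular $(B\star X)\star X'=B\star(XX')$. Moreover, the differences
\begin{equation}\label{rem}
\frac{A\tau}{1-A\tau}\,(BX-B\star X),\qquad (XC-X\star C)\,\frac{A\tau}{1-A\tau}
\end{equation}
are polynomials in $\tau$, divisible by $\tau$ and of degree at most $\deg_\tau X$.

Given also currents $u_1,\dots,u_{M-N}$, with $u_{M-N}$ invertible, put
\begin{equation}\label{real}
\Dc=1+\sum_{k=1}^{M-N}u_k\tau^k+C\,\frac{A\tau}{1-A\tau}\,B .
\end{equation}
Suppose that $W(z)=\det[B(z),A^{-1}B(zq^{-2}),\dots,A^{1-N}B(zq^{2-2N})]$ is invertible. By Cramer's rule there is a unique $Q=1+Q_1\tau+\dots+Q_N\tau^N$ with $B\star Q=0$, and
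\[
Q_N(zq^{-2N})=(-1)^N\det A\cdot W(z)/W(zq^{-2}).
\]
By \eqref{rem}, $P=\Dc Q$ is a polynomial of degree $M$ with invertible leading coefficient. We say that $(u,A,B,C)$ \emph{realizes} $(P,Q)$. A series of standard monomials can be evaluated at this pair, and $\by$ takes the value $\det A$.

\begin{lem}\label{lem:real}
Extend the coefficients of $\Oc$ to their field of fractions. Then the pair \eqref{PQ} has a realization with $A=\diag(x_{M+1},\dots,x_n)$.
\end{lem}

\begin{proof}
Let $y=x_{M+j}$ and write $Q=Q'(1-\la_{M+j}\tau)Q''$. The current $B'=\exp\sum_r\xi_{M+j,r}z^r/(q^{2r}-1)$ satisfies $B'\star(1-\la_{M+j}\tau)=0$, where $\star$ is taken with respect to $y$. The map $B\mapsto B\star Q'$ is invertible, since to leading order it multiplies $B_r$ by $\prod_{i>M+j}(1-q^{-2r}x_i/y)$. Let the $j$-th entry $B^j$ of $B$ be the preimage of $B'$. Then $B\star Q=0$, and $W$ is invertible by Vandermonde's formula.

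Division with remainder gives $P=(1+\sum u_k\tau^k)Q+X$, where $X$ involves only $\tau,\dots,\tau^N$. Since $W$ is invertible, we can choose $C$ so that $C\frac{A\tau}{1-A\tau}B$ agrees with $XQ^{-1}$ up to $\tau^N$. Its product with $Q$ is a polynomial of degree at most $N$, so this product equals $X$.
\end{proof}

For \eqref{real} we have $T_k(z)=C(z)A^kB(zq^{2k})$, and the $u_k$ are coefficients of $\Dc_\infty$. Therefore
\begin{equation}\label{factor}
H^{(c)}_{\bk,\bl}(z)=(\det A)^c\,\det\big[C(zq^{-2k_i})A^{k_i}\big]_i\,\det\big[A^{l_j}B(zq^{2l_j+2c})\big]_j .
\end{equation}
Apply this to the realization of Lemma~\ref{lem:real}. Modulo $I_p$, each coefficient of \eqref{hankel} is $\by^c$ times a Laurent polynomial in $q^{2c}$. The coefficients of this polynomial lie in $\Oc/I_p$, because its values at all integers $c$ do. This defines $H^{(1/2)}_{\bk,\bl}(z)$ over $\Oc$, and \eqref{factor} holds for it.

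For scalar currents $B$ and $C$ whose coefficients are independent variables, define the \emph{shift}
\[
\Sigma:\qquad y^{1/2}\mapsto qy^{1/2},\qquad B(z)\mapsto z^{-1}B(z),\qquad C(z)\mapsto zC(z).
\]
It fixes $C\frac{y\tau}{1-y\tau}B$. The \emph{charge} of a monomial is its number of factors $C_r$ minus its number of factors $B_s$.

\begin{lem}\label{lem:odd}
Let $F$ be as in Theorem~\ref{thm:inv}. There is a $\Sigma$-invariant homogeneous series $\Fc$ of charge zero in the variables $B_s$, $C_r$ and $\xi_{i,r}$, $i\ne M,M+1$, with the following properties. Its coefficients are Laurent polynomials in $y^{1/2}$ and in the $x_i^{1/2}$, $i\ne M,M+1$. It is equal to $F$ whenever
\begin{equation}\label{sub}
\la_{M+1}(z)=y\,\frac{B(zq^2)}{B(z)},\qquad \la_M(z)=\la_{M+1}(z)\big(1-C(z)B(z)\big),
\end{equation}
where $B$ is invertible and $C$ has zero constant term.
\end{lem}

\begin{proof}
Put $y=x_{M+1}$, $\xi_r=\xi_{M+1,r}$ and $\eta=1-\la_M/\la_{M+1}$. Express $F$ through $\eta$ and the $\la_i$ with $i\ne M$, and expand it in all coefficients of $\eta$, including $\eta_0$. Let $\Gamma_k$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_k$. With auxiliary variables $h_r$, $r\neq0$, we can write
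\[
F=\sum_{c,k}y^c\,\psi_{c,k}\Big(\exp\Big(\sum_r\xi_rh_r\Big)\,\eta(z_1)\cdots\eta(z_k)\Big).
\]
Here $\psi_{c,k}$ is a linear functional on $\kk[h_r]\ot\Gamma_k$, whose values are functions of the remaining $\la_i$. Passing from $F$ to $F^\pm(w)$ leaves $\eta$ unchanged and inserts the factor
\[
\vp^\pm(w)=q^{\pm c}\exp\sum_{r>0}\frac{1-q^{\mp2r}}r\,h_{\mp r}w^{\pm r}.
\]

The right side of \eqref{cancel} is a multiple of $\eta(w)$. So its part of degree $k$ in $\eta$ kills every Laurent polynomial in $w,z_1,\dots,z_k$ that vanishes on the hyperplanes $w=z_a$. Hence $\psi_{c,k}$ kills the ideal generated by the coefficients of
\[
(w-z_1)\cdots(w-z_k)\big(\vp^+(w)-\vp^-(w)\big).
\]
Modulo this ideal the two series $\vp^\pm(w)\prod_a(w-z_a)$ coincide, so they are one polynomial of degree $k$. Write it as $q^{-c}\prod_a(w-w_a)$; only symmetric functions of the $w_a$ will be used. Comparing coefficients gives
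\[
w_1\cdots w_k=q^{2c}z_1\cdots z_k,\qquad (q^{2r}-1)h_r=\sum_a(w_a^r-z_a^r).
\]

Under \eqref{sub}, the second identity says that $\exp\sum\xi_rh_r=\prod_aB(w_a)/B(z_a)$. So we take
\[
\Fc=\sum_{c,k}y^c\,\psi_{c,k}\Big(\prod_{a=1}^kC(z_a)B(w_a)\Big).
\]
The first identity says that $\Fc$ is $\Sigma$-invariant. The power sums of the $w_a$ have lifts to $\kk[h_r]\ot\Gamma_k$ which do not depend on $c$. Hence only finitely many $c$ contribute to each coefficient of $\Fc$.
\end{proof}

Now let the entries of $A$ and all coefficients of $u_k$, $B$ and $C$ be independent. Let $\Phi(u,A,B,C)$ be the value of $F$ at the pair they realize. It is a $\GL_N$-invariant series in the coefficients of nonzero degree. Each coefficient of $(\det A)^{-\vk}\Phi$ is a regular function of $A\in\GL_N$, $B_0$, $C_0$, the $u_{k,0}$ and $u_{M-N,0}^{-1}$, divided by a power of
\[
W_0=\det[B_0,A^{-1}B_0,\dots,A^{1-N}B_0].
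\]
For $A=\diag(y_1,\dots,y_N)$, let $\Sigma_j$ be the shift acting on $(y_j,B^j,C^j)$.

\begin{prop}\label{prop:reg}
The coefficients of $\Phi$ have no pole along $W_0=0$. For diagonal $A$, the series $\Phi$ is invariant under $\Sigma_1,\dots,\Sigma_N$.
\end{prop}

\begin{proof}
Let $A$ be diagonal and put $y=y_1$. Let $\mathbb K$ be an algebraic closure of the field generated by the $u_{k,0}$ and by $y_j,B_0^j,C_0^j$ for $j\ge2$. We work with formal power series over $\mathbb K(y^{1/2})$ in all remaining variables, including $B_0^1$ and $C^1_0$. The currents $u_k$ and the data with $j\ge2$ realize a pair $(P_0',Q')$ of degrees $M-1$ and $N-1$, and
\[
\Dc=P_0'Q'^{-1}+C^1\frac{y\tau}{1-y\tau}B^1 .
\]
The constant term of $Q'$ is $\prod_{j\ge2}(1-y_j\tau)$. That of $P_0'$ is $\prod_{i<M}(1-a_i\tau)$, where the $a_i\in\mathbb K$ are algebraically independent.

Put $\tilde B=B^1\star Q'$. We look for a current $\tilde C$ with zero constant term and a polynomial $P'$ of degree $M-1$ such that
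\begin{equation}\label{split}
\Dc Q'=P'\Big(1+\tilde C\,\frac{y\tau}{1-y\tau}\,\tilde B\Big).
\end{equation}
By \eqref{rem} it suffices to solve $P'\star\tilde C=C^1$ and $P'=P_0'+X$. Here $X$ is a polynomial in $\tau$ of degree at most $M-1$, divisible by $\tau$, and each of its terms is bilinear in $(C^1,B^1)$ or in $(\tilde C,\tilde B)$. To leading order, $P'\star$ multiplies $\tilde C_r$ by $\prod_i(1-q^{2r}a_i/y)\ne0$. So successive approximation gives a unique solution.

The equations are compatible with the charge and with $\Sigma_1$. By uniqueness, $P'$ has charge zero and is $\Sigma_1$-invariant. Similarly $\tilde C$ and $\tilde B$ have charges $1$ and $-1$, and $\Sigma_1$ multiplies them by $z$ and $z^{-1}$.

Next we factor $P'=(1-\la_1\tau)\cdots(1-\la_{M-1}\tau)$, where $\la_i$ has constant term $a_i$. This also has a unique solution by successive approximation. Indeed, in degree $r$ the linearized equation asks to expand a polynomial of degree less than $M-1$ in the polynomials
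\[
\prod_{j<i}(1-q^{2r}a_j\tau)\prod_{j>i}(1-a_j\tau),\qquad 1\le i<M,
\]
and these form a basis. In the same way $Q'=(1-\la_n\tau)\cdots(1-\la_{M+2}\tau)$. All these $\la_i$ have charge zero and are $\Sigma_1$-invariant. Substitute them, together with $y$, $\tilde B$ and $\tilde C$, into the series $\Fc$ of Lemma~\ref{lem:odd}. We obtain a $\Sigma_1$-invariant power series $\wt\Phi$ of charge zero.

We claim that $\wt\Phi=\Phi$. Both have charge zero, so we may set $B_0^1=1$. Then $\tilde B$ is invertible. Define $\la_M$ and $\la_{M+1}$ from $y,\tilde B,\tilde C$ by \eqref{sub}. The last factor in \eqref{split} becomes $(1-\la_M\tau)(1-\la_{M+1}\tau)^{-1}$, and $\tilde B\star(1-\la_{M+1}\tau)=0$. Hence the pair realized by $(u,A,B,C)$ is
\[
P=P'(1-\la_M\tau),\qquad Q=Q'(1-\la_{M+1}\tau).
\]
So $\Phi=F(\la_1,\dots,\la_n)=\wt\Phi$ by Lemma~\ref{lem:odd}.

Thus $\Phi$ is $\Sigma_1$-invariant and contains no negative powers of $B_0^1$. By symmetry the same holds for every $j$. By $\GL_N$-invariance, the coefficients of $\Phi$ are polynomial in $B_0$ for generic $A$. The matrices without a cyclic vector have codimension at least two, so every irreducible factor of $W_0$ involves $B_0$. Hence there are no poles.
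\end{proof}

We need the following result of Huang \cite[Corollary 4.3]{H}, stated here for transposed matrices.

\begin{thm}[Huang]\label{thm:huang}
Consider the variety of $N\times N$ matrices $A$ and finite families of vectors $B_s$ such that some left eigenvector of $A$ annihilates all $B_s$. In characteristic zero, its prime ideal is generated by the determinants $\det[A^{l_1}B_{s_1},\dots,A^{l_N}B_{s_N}]$ with $0\le l_j<N$.
\end{thm}

\begin{lem}\label{lem:local}
Let $\Psi$ be a $\GL_N$-invariant regular function of $A\in\GL_N$ and of finitely many vectors $B_s$ and covectors $C_r$. Let $\Psi'$ be its restriction to $A=\diag(y_1,\dots,y_N)$ and $B_s^N=C_r^N=0$.
\begin{enumerate}
\item If $\Psi'=0$, then $\Psi$ is a linear combination of the functions $\det[C_{r_i}A^{k_i}]\det[A^{l_j}B_{s_j}]$, with coefficients polynomial in the $C_rA^kB_s$.
\item If $\Psi'$ does not depend on $y_N$, then $\Psi$ is a polynomial in the $C_rA^kB_s$.
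\end{enumerate}
All exponents of $A$ range over $\ZZ$.
\end{lem}

\begin{proof}
(1) By torus invariance, $\Psi$ vanishes for diagonal $A$, $B_s^N=0$ and arbitrary $C_r$. The conjugates of such $(A,B_s)$ are dense in the variety of Theorem~\ref{thm:huang}. Hence $\Psi$ is a sum of products $\det[A^{l_j}B_{s_j}]\,\Psi''$. Since $\GL_N$ is reductive, we may take each $\Psi''$ to be a semi-invariant of weight $\det^{-1}$.

By the first fundamental theorem of invariant theory for $\mathrm{SL}_N$ (cf. \cite{Pr}), $\Psi''$ is a combination of the determinants $\det[C_{r_i}A^{k_i}]$. Its coefficients are polynomials in the $C_rA^kB_s$ and the $\operatorname{tr}A^k$. The traces can be removed by the identity
\[
\operatorname{tr}A^k\cdot\det[b_1,\dots,b_N]=\sum_j\det[b_1,\dots,A^kb_j,\dots,b_N].
\]

(2) We use induction on $N$, as in \cite{St}. Restrict $\Psi$ to $A=A'\oplus y_N$ and $B_s^N=C_r^N=0$. The result does not depend on $y_N$, and it is a $\GL_{N-1}$-invariant satisfying the same hypothesis. So it is a polynomial in the $C_rA^kB_s$. Subtract this polynomial from $\Psi$ and apply (1). It remains to note that $\det[C_{r_i}A^{k_i}]\det[A^{l_j}B_{s_j}]=\det[C_{r_i}A^{k_i+l_j}B_{s_j}]$.
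\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Take $A$ diagonal. Let $\Jc$ be the span of all products of coefficients of the series $T_k(z)=C(z)A^kB(zq^{2k})$. If $\vk=\frac12$, multiply each product by one coefficient of some $H^{(1/2)}_{\bk,\bl}(z)$, given by \eqref{factor}. The elements of $\Jc$ are invariant under all $\Sigma_j$.

Consider the coefficient in $\Phi$ of a monomial in the $u_{k,r}$, and let $\Psi$ be its part of degree $d$ in $C$. By Proposition~\ref{prop:reg}, $\Psi$ is a sum of monomials
\begin{equation}\label{mon}
C^{j_1}_{r_1}B^{j_1}_{s_1}\cdots C^{j_d}_{r_d}B^{j_d}_{s_d}
\end{equation}
with coefficients in $(\det A)^\vk\,\kk[y_1^{\pm1},\dots,y_N^{\pm1}]$. If $j$ is not among $j_1,\dots,j_d$, the coefficient is $\Sigma_j$-invariant. It is then independent of $y_j$ when $\vk=0$, and zero when $\vk=\frac12$. The same holds for the elements of $\Jc$.

We claim that, for every finite set $\mathcal M$ of monomials \eqref{mon}, some element of $\Jc$ has the same coefficients on $\mathcal M$ as $\Psi$. After division by $(\det A)^\vk$, these coefficients form an element of
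\[
\Nc=\bigoplus_{\mathcal M}\kk[y_{j_1}^{\pm1},\dots,y_{j_d}^{\pm1}].
\]
Let $\pi\in\Gamma_d$ act on each summand as multiplication by $\pi(q^{2s_1}y_{j_1},\dots,q^{2s_d}y_{j_d})$. Then $\Nc$ is a finitely generated $\Gamma_d$-module. The $k$-th power sum acts as the derivation $B_s\mapsto(q^{2s}A)^kB_s$. This derivation sends $T_l$ to $T_{l+k}$, and it sends \eqref{factor} to a sum of series of the same form. So the image $\ol\Jc$ of $\Jc$ in $\Nc$ is a submodule. By Krull's intersection theorem, it suffices to show that the image of $\Psi$ lies in $\ol\Jc+\mathfrak m^l\Nc$ for every maximal ideal $\mathfrak m\subset\Gamma_d$ and every $l$.

The ideal $\mathfrak m$ corresponds to $d$ points of $\kk^\times$. Let $\Omega$ be a set of representatives of their orbits under $q^{2\ZZ}$. Each summand of $\Nc$ has finitely many points over $\mathfrak m$. We need $J\in\Jc$ such that the corresponding coefficient of $\Psi-J$ vanishes to a prescribed order $l'$ at each of these points. A product of shifts moves the coordinates of such a point into $\Omega$, and it replaces \eqref{mon} by another monomial. Choose $\rho$ so that $|r_a|,|s_a|\le\rho$ for all the finitely many monomials obtained in this way.

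Call two series \emph{close} if their coefficients at all monomials within this range agree to order $l'$ on $\Omega^N$. Since $\Psi$ and the elements of $\Jc$ are shift-invariant, it suffices to find $J\in\Jc$ close to $\Psi$.

Set all $B_s$ and $C_r$ outside the range to zero. Then Lemma~\ref{lem:local} applies to $(\det A)^{-\vk}\Psi$: we use (2) if $\vk=0$ and (1) if $\vk=\frac12$. Closeness is preserved by sums and products, so it remains to treat the generators in that lemma.

By the Chinese remainder theorem, there is a Laurent polynomial $g$ such that $g(q^{2s'}y)$ agrees with $\delta_{ss'}y^k$ to order $l'$ on $\Omega$, for all $|s'|\le\rho$. Then
\[
\sum_{r'+s'=r+s}C_{r'}\,g(q^{2s'}A)\,B_{s'}
\]
is a linear combination of coefficients of the $T_l(z)$, and it is close to $C_rA^kB_s$. Likewise, for any Laurent polynomials $g_i'$ and $g_j$, the sum of
\[
(\det A)^{1/2}q^{s_1'+\dots+s_N'}\det\big[C_{r_i'}\,g_i'(q^{-2r_i'}A)\big]\det\big[g_j(q^{2s_j'}A)B_{s_j'}\big]
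\]
over all indices with a fixed total $\sum r_i'+\sum s_j'$ is a linear combination of coefficients of the $H^{(1/2)}_{\bk,\bl}(z)$. For suitable $g_i'$ and $g_j$ it is close to $(\det A)^{1/2}\det[C_{r_i}A^{k_i}]\det[A^{l_j}B_{s_j}]$. This proves the claim.

Modulo $I_p$, the series $\Phi$ involves finitely many $\Psi$. For each of them there are finitely many monomials \eqref{mon} of the relevant degree and of order at most $p$. So $\Phi$ is congruent modulo $I_p$ to a combination of elements of $\Jc$, with coefficients polynomial in the $u_{k,r}$ and $u_{M-N,0}^{-1}$. Substituting the realization of Lemma~\ref{lem:real} gives the same congruence for $F$. Finally, $u_{M-N}=(-1)^n\beta$, so $u_{M-N,0}\,\by/\bx\equiv(-1)^n$ modulo $I_0$. Hence $u_{M-N,0}^{-1}$ lies in the closure of $\mathcal A$.
\end{proof}

\section{The center of $\U_q(\wh\gl_{M|N})$ at the critical level}\label{sec:end}

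It remains to construct the central elements with half-integer indices.

\begin{prop}\label{prop:half}
Let $M>N$. The coefficients of $H^{(1/2)}_{\bk,\bl}(z)$ belong to $\chi(Z)$.
\end{prop}

\begin{proof}
Let $H^{(c)}$ be the coefficient of a fixed power of $z$ in $H^{(c)}_{\bk,\bl}(z)$. For $c\in\ZZ$, Lemma~\ref{lem:extreme} and Proposition~\ref{prop:images} give a trace $t^c$ with $\chi(t^c)=H^{(c)}$. Fix $p$ and put $\delta=\ve_{M+1}+\dots+\ve_n$. Modulo $I_p$, the exponents of $H^{(c)}$ lie in $c\delta+\Sc_0$, where $\Sc_0$ is finite and independent of $c$. Let $\Sc$ be the finite set of weights lying between two elements of $\Sc_0$. By Lemma~\ref{lem:extreme}, the support of $t^c$ on $\Uc_{\le p}$ lies in $c\delta+\Sc$.

For $c\in\frac12\ZZ$, a truncated trace $t$ of the same degree with support in $c\delta+\Sc$ is determined by finitely many numbers $t_{c\delta+\mu}(b'a')$. Here $\mu\in\Sc$, and $b',a'$ run through bases of the components of column weight zero with $\deg b'\le p$ and with weights in $\Sc-\Sc$. The identities \eqref{cyc} and the congruence $\chi(t)\equiv H^{(c)}$ form a linear system for these numbers. Its coefficients are Laurent polynomials in $q^{c/2}$.

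By Lemma~\ref{lem:extreme}, the homogeneous system has full column rank for every $c\in\frac12\ZZ$. The system is solvable for all $c\in\ZZ$, so the maximal minors of its augmented matrix vanish identically. Hence it has a unique solution for $c=\frac12$. By uniqueness, the solutions for different $p$ are compatible. They define a trace, and so a central element by Proposition~\ref{prop:trace}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:HC} and \ref{thm:gen}]
The first sentence of Theorem~\ref{thm:HC} follows from Lemma~\ref{lem:extreme} and Proposition~\ref{prop:images}. The two conditions on the image are necessary by Propositions~\ref{prop:even} and \ref{prop:odd}.

Let $M>N$, and let $F$ satisfy both conditions. Decompose $F$ according to the classes of its exponents modulo $\ZZ^n$. Each component again satisfies both conditions, and so does its product with $(\bx/\by)^{1/2}$, which is a unit of $\chi(Z^0)$. After this multiplication, if necessary, the component is as in Theorem~\ref{thm:inv}. By Propositions~\ref{prop:images} and \ref{prop:half}, it lies in $\chi(Z^0)$ or in $\chi(Z^1)$. So the conditions are sufficient, and $Z=Z^0+Z^1$.

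The sum is direct, because $\mu_M+\mu_{M+1}$ is an integer for all exponents $x^\mu$ in $\chi(Z^0)$ and lies in $\frac12+\ZZ$ for those in $\chi(Z^1)$. In the realization of Lemma~\ref{lem:real}, all $B^j$ and $C^j$ have nonzero constant terms, since the constant term of $\Dc$ has $N$ poles in $\tau$. So \eqref{factor} is nonzero for $\bk=\bl=(0,1,\dots,N-1)$, and $Z^1\ne0$.

Now let $M<N$. The substitution $\la_i\leftrightarrow\la_{n+1-i}$ exchanges $(M,P,\bx)$ with $(N,Q,\by)$, preserves both conditions, and replaces $\Dc$ by $\Dc^{-1}$. The coefficients of both expansions of $\Dc^{-1}$ lie in $\chi(Z^0)$. So Section~\ref{sec:inv}, Proposition~\ref{prop:half} and the argument above apply with these exchanges.
\end{proof}

\begin{remark}
The dual operators cannot be omitted from the generators of $Z^0$. Grade $\Oc$ by giving $x_i$ the degree $N$ for $i\le M$ and the degree $M$ for $i>M$. The images of the Berezinians have degree zero, and those of the Sugawara operators of polynomial modules involve only nonnegative degrees. On the other hand, $\chi(\ell_1^*(z))$ involves only negative degrees.
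\end{remark}

\begin{thebibliography}{FJMR}

\bibitem[AFN]{AFN} D.~Adamovi\'c, B.~Feigin and S.~Nakatsuka, {\em Center of the affine $\gl_{n|1}$ at the critical level and pseudo-differential operators}, arXiv:2601.21850.

\bibitem[AN]{AN} D.~Adamovi\'c and S.~Nakatsuka, {\em Center of affine $\mathfrak{sl}_{2|1}$ at the critical level}, arXiv:2412.04895.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, {\em Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001): 191--223.

\bibitem[DE]{DE} J.~Ding and P.~Etingof, {\em The center of a quantum affine algebra at the critical level}, Math. Res. Lett. 1 (1994): 469--480.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, {\em On almost cocommutative Hopf algebras}, Leningrad Math. J. 1 (1990): 321--342.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, {\em Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Int. J. Mod. Phys. A 7, Suppl. 1A (1992): 197--215.

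\bibitem[FJMR]{FJMR} L.~Frappat, N.~Jing, A.~Molev and E.~Ragoucy, {\em Higher Sugawara operators for the quantum affine algebras of type A}, Comm. Math. Phys. 345 (2016): 631--657.

\bibitem[FR1]{FR} E.~Frenkel and N.~Reshetikhin, {\em Quantum affine algebras and deformations of the Virasoro and $W$-algebras}, Comm. Math. Phys. 178 (1996): 237--264.

\bibitem[FR2]{FR2} E.~Frenkel and N.~Reshetikhin, {\em The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. 248 (1999): 163--205.

\bibitem[HLM]{HLM} C.~Huang, K.~Lu and E.~Mukhin, {\em Solutions of $\gl_{m|n}$ XXX Bethe ansatz equation and rational difference operators}, arXiv:1811.11225.

\bibitem[H]{H} H.~Huang, {\em Equations of Kalman varieties}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1707.08699.

\bibitem[JLZ]{JLZ} N.~Jing, Z.~Li and J.~Zhang, {\em Quantum Berezinian for quantum affine superalgebra $\U_q(\wh\gl_{M|N})$}, arXiv preprint, December 2024.

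\bibitem[JLiuZ]{JLiuZ} N.~Jing, M.~Liu and J.~Zhang, {\em Quantum Sugawara operators in $\U_q(\wh\gl_{M|N})$}, arXiv:2607.16627.

\bibitem[L]{L} K.~Lu, {\em Gelfand--Tsetlin bases of representations for super Yangian and quantum affine superalgebra}, Lett. Math. Phys. 111 (2021), 145.

\bibitem[LWY]{LWY} Y.~Luo, Y.~Wang and Y.~Ye, {\em On the Harish-Chandra homomorphism for quantum superalgebras}, arXiv:2111.04023.

\bibitem[MM]{MM} A.~Molev and E.~Mukhin, {\em Invariants of the vacuum module associated with the Lie superalgebra $\gl(1|1)$}, J. Phys. A 48 (2015), 314001.

\bibitem[MR]{MR} A.~Molev and E.~Ragoucy, {\em The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\wh\gl_{m|n}$}, Moscow Math. J. 14 (2014): 83--119.

\bibitem[P]{Pr} C.~Procesi, {\em The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976): 306--381.

\bibitem[RS]{RS} N.~Yu.~Reshetikhin and M.~A.~Semenov-Tian-Shansky, {\em Central extensions of quantum current groups}, Lett. Math. Phys. 19 (1990): 133--142.

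\bibitem[S]{St} J.~R.~Stembridge, {\em A characterization of supersymmetric polynomials}, J. Algebra 95 (1985): 439--444.

\bibitem[Z1]{Z1} H.~Zhang, {\em RTT realization of quantum affine superalgebras and tensor products}, Int. Math. Res. Not. IMRN 2016 (2016): 1126--1157; arXiv:1407.7001.

\bibitem[Z2]{Z2} H.~Zhang, {\em Length-two representations of quantum affine superalgebras and Baxter operators}, arXiv:1612.09476.

\end{thebibliography}
\end{document}
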